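\documentclass{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\title{Bell Inequality Violation on the Largest Possible Invariant Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Palmer has argued that a deterministic theory can violate the Bell inequality while obeying free choice and local causality on an invariant set of ontic states. In his account, half of the setting pairs of a CHSH experiment are undefined for each hidden state. Here we determine how much really has to be undefined. For every two-qubit state we construct a model which obeys Palmer's two conditions, reproduces quantum theory for all spin directions, and keeps a fraction $3/(2+\sqrt2)\approx 87.9\%$ of the hidden states ontic for every pair of directions. This fraction is optimal for maximally entangled states and can be exceeded for all other two-qubit states. Finite models approach it. It follows that the least measurement dependence of a local deterministic model of the singlet, in Hall's variational sense, is exactly $2(\sqrt2-1)/3$. This closes the gap left by the 2016 erratum to Hall's model. The construction replaces the great circle of Bell's hemisphere model by two mirror-image curves swept out by a moving regular octagon.
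\end{abstract}

\section{Introduction}

Bell's Theorem \cite{Bell,CHSH} assumes that a hidden state assigns outcomes to all settings, whether or not they are chosen. Palmer \cite{Palmer} proposed that only some combinations of hidden state and settings are ontic, namely those on an invariant set, and that Free Choice and Local Causality should be required of these alone. The idea is developed further in \cite{Hance,Palmer26}. The argument of \cite{Palmer} treats the singlet, and makes two of the four CHSH setting pairs non-ontic for every hidden state. The purpose of this paper is to find the largest invariant set which is consistent with quantum theory when all spin directions are available.

This is closely related to an open problem about measurement dependence. Hall \cite{Hall10} quantified the failure of Free Choice by a variational distance $M$. He showed that a local deterministic model of the singlet needs $M\ge 2(\sqrt2-1)/3\approx0.276142$ \cite{Hall11}, and gave a model which was thought to attain this bound. An erratum \cite{Erratum} corrected the value for that model to $0.276434$. Arroyo \cite{Arroyo24} asked whether any model does better. His recent model with excluded sectors of hidden states \cite{Arroyo26} again gives $0.276434$, which is the best published value known to us. We show that the lower bound is attained, and that it suffices for every two-qubit state. For the singlet the numerical gain over Hall's model is small, but the answer is now exact.

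The models of \cite{Hall10,Arroyo26} determine outcomes by hemispheres, as Bell did. We use other colourings of the sphere, an idea with several precedents. Avidor and Zwick \cite{AZ} improved on hemispheres for rounding three-dimensional solutions of the Max-Cut relaxation. Kent and Pital\'ua-Garc\'ia \cite{KP} studied general colourings as hidden-variable models, and cog-shaped deformations of the hemisphere are analysed in \cite{Globe,Llamas}. Bene and V\'ertesi \cite{BV} use a threefold distortion of the equator perturbatively, in work on Grothendieck constants. What is needed here is a finite deformation which loses \emph{nothing} at the CHSH angle, changes the slope of the correlation there by a prescribed amount, and can be controlled at every other angle.

Section \ref{bell} gives the definitions and the main theorem. The colourings are constructed in Section \ref{geometry}, and the theorem is proved in Section \ref{states}. Section \ref{finite} treats finite models, and Section \ref{objections} describes the limits of the results. The longer calculations are in the Appendices. None requires a computer.

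\section{Bell's Theorem on an Invariant Set}
\label{bell}

Alice and Bob share a two-qubit state and measure spin along unit vectors $X$ and $Y$, obtaining outcomes $a,b\in\{\pm1\}$ with Born probabilities $Q(a,b|X,Y)$. A \emph{conventional model} is a probability space $(\Lambda,p)$ with measurable functions $A_X,B_Y:\Lambda\to\{\pm1\}$. It predicts
\[
P(a,b|X,Y)=p(A_X=a,\ B_Y=b).
\]
An \emph{invariant-set model} has in addition, for each $(X,Y)$, a measurable set $I_{XY}\subseteq\Lambda$ of states for which $(X,Y,\lambda)$ is ontic. The conditions of \cite{Palmer} take the following form.
\begin{itemize}
\item \textbf{Free Choice on the Invariant Set}: $p(d\lambda|XY)=\eta^{-1}\mathbf 1_{I_{XY}}(\lambda)\,p(d\lambda)$, where $\eta>0$ does not depend on $X$ or $Y$.
\item \textbf{Local Causality on the Invariant Set}: for $\lambda\in I_{XY}$ the outcomes are $A_X(\lambda)$ and $B_Y(\lambda)$.
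\end{itemize}
Values of $A_X$ and $B_Y$ which never occur in an ontic triple are a matter of convention.

The first condition says that a hidden state has the same weight for all setting pairs with which it is compatible. In \cite{Palmer} this common weight is itself called $p(\lambda)$. Its total is $1/\eta$, and we have rescaled it to one. Thus $\eta=p(I_{XY})$ for every pair, and we call $\eta$ the \emph{ontic fraction}. A conventional model has $\eta=1$. In \cite{Palmer} each state is compatible with two of four pairs, so $\eta=1/2$.

Hall's measure applies to any model with local deterministic responses $A_X,B_Y$ and arbitrary distributions $p(\cdot|XY)$:
\[
M=\sup_{X,Y,X',Y'}\int_\Lambda\big|p(d\lambda|XY)-p(d\lambda|X'Y')\big| .
\]
Two sets of measure $\eta$ have a symmetric difference of measure at most $2(1-\eta)$. Hence an invariant-set model satisfies
\begin{equation}\label{Meta}
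M\le 2(\eta^{-1}-1).
\end{equation}
Put
\[
\eta_*=\frac{3}{2+\sqrt2}\approx0.878680,\qquad M_*=2(\eta_*^{-1}-1)=\frac{2(\sqrt2-1)}3 .
\]

\begin{theorem}\label{main}
In the following, a model of a state must reproduce $Q(a,b|X,Y)$ for all unit vectors $X,Y$.
\begin{enumerate}
\item[(i)] Every two-qubit state, pure or mixed, has an invariant-set model with $\eta=\eta_*$ and $M\le M_*$.
\item[(ii)] For a maximally entangled state, every invariant-set model has $\eta\le\eta_*$, and every local deterministic model has $M\ge M_*$.
\item[(iii)] Every other two-qubit state has an invariant-set model with $\eta>\eta_*$ and $M<M_*$.
\end{enumerate}
\end{theorem}

The new content is in (i) and (iii). Part (ii) is Hall's bound \cite{Hall11}, and $\eta_*$ is also the Larsson--Gill threshold for the coincidence-time loophole in a CHSH test \cite{LG}. We recall the short argument.

After an orthogonal relabelling of Bob's directions, a maximally entangled state has
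\begin{equation}\label{Qmax}
Q(a,b|X,Y)=\tfrac14(1+ab\,X\cdot Y).
\end{equation}
Let $e_1,e_2,e_3$ be the coordinate vectors. For $0\le c\le1/\sqrt2$ take $X^0=e_1$, $X^1=e_2$ and $Y^k=(c,(-1)^kc,\sqrt{1-2c^2})$, $k=0,1$. Let $L_{jk}$ be the set on which $A_{X^j}B_{Y^k}\ne(-1)^{jk}$. The four sets cover $\Lambda$, since the four products $A_{X^j}B_{Y^k}$ multiply to $+1$. By (\ref{Qmax}), $p(L_{jk}|X^jY^k)=(1-c)/2$. A change of settings alters the probability of a set by at most $M/2$, so
\begin{equation}\label{lower}
1\le\sum_{j,k}p(L_{jk}|X^0Y^0)\le 2(1-c)+\tfrac32M .
\end{equation}
With $c=1/\sqrt2$ this gives $M\ge M_*$, and (\ref{Meta}) then gives $\eta\le\eta_*$.

To construct models we use a standard reformulation, closely related to the efficiency bound of \cite{LLR} and the generalised robustness of \cite{Baek}.

\begin{lemma}\label{dom}
An invariant-set model of $Q$ with ontic fraction $\eta$ exists if and only if some conventional model satisfies $P(a,b|X,Y)\ge\eta\,Q(a,b|X,Y)$ for all $a,b,X,Y$.
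\end{lemma}
\begin{proof}
In an invariant-set model, $\eta Q=p(A_X=a,B_Y=b,\lambda\in I_{XY})\le P$. Conversely, suppose $P\ge\eta Q$. Adjoin to $\lambda$ an independent variable $r$, uniform on $[0,1]$. Put $(\lambda,r)$ in $I_{XY}$ when
\[
r\,P(a,b|X,Y)<\eta\,Q(a,b|X,Y)\quad\text{for } a=A_X(\lambda),\ b=B_Y(\lambda).
\]
The ontic states with outcomes $(a,b)$ then have measure $\eta Q(a,b|X,Y)$. Summing over outcomes gives $p(I_{XY})=\eta$.
\end{proof}

\section{The Geometry of the Model}
\label{geometry}

For the correlations (\ref{Qmax}), Lemma \ref{dom} asks for a conventional model with unbiased outcomes whose correlation $C(c)$, at $c=X\cdot Y$, satisfies
\begin{equation}\label{goal}
|C(c)-\eta c|\le1-\eta\qquad(-1\le c\le1).
\end{equation}
Hemispheres give $C(c)=(2/\pi)\arcsin c$. The largest $\eta$ which they allow is the Goemans--Williamson constant $0.878567\ldots$ \cite{GW}, for which the right-hand side of (\ref{Meta}) is Hall's $0.276434$.

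To reach $\eta_*$, note that (\ref{goal}) requires $C(1/\sqrt2)\ge1/2$, while the CHSH inequality requires $C(1/\sqrt2)\le1/2$. So the graph of $C$ must touch the line $\eta_*c-(1-\eta_*)$ at $c=1/\sqrt2$, with slope $\eta_*$. Hemispheres have the right value there, but their slope is $2\sqrt2/\pi\approx0.9003$. The slope must be multiplied by
\begin{equation}\label{kappa}
\kappa=\frac{\pi\eta_*}{2\sqrt2}=\frac{3\pi(\sqrt2-1)}4\approx0.97597
\end{equation}
without changing the value.

Let $q=(1-\kappa)/8$ and $\bar q=1-q$, so that $0.003<q<0.00301$. Identify $\mathbb R^3$ with $\mathbb C\times\mathbb R$ and define
\begin{equation}\label{curves}
\alpha(s)=\big(\bar q e^{is}+qe^{7is},\,-2\sqrt{q\bar q}\,\sin3s\big),\qquad
\beta(s)=\big(\bar q e^{is}+qe^{7is},\,2\sqrt{q\bar q}\,\sin3s\big).
\end{equation}
These curves lie on the unit sphere, because $|\bar q e^{is}+qe^{7is}|^2=1-4q\bar q\sin^23s$. They stay within $7^\circ$ of the equator. Their longitude increases strictly and makes one full turn, since its derivative has the sign of
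\[
\bar q^2+7q^2+8q\bar q\cos6s\ge(\bar q-q)(\bar q-7q)>0 .
\]
So each curve divides the sphere into a northern and a southern region.

Let $f=+1$ on and north of $\alpha$, and $f=-1$ south of it. Define $g$ from $\beta$ in the same way. Both curves change sign under $s\mapsto s+\pi$, so $f$ and $g$ are odd functions away from the curves. The hidden state is a uniformly random rotation $R\in SO(3)$, and
\[
A_X=f(RX),\qquad B_Y=g(RY).
\]
The outcomes are unbiased, and the mean of $A_XB_Y$ is a continuous odd function $C(X\cdot Y)$.

\begin{proposition}\label{key}
$|C(c)-\eta_*c|\le1-\eta_*$ for all $c\in[-1,1]$.
\end{proposition}

The proof rests on the inner product of the two curves. Write
\[
u=s-t,\quad w=3(s+t),\quad z=\cos u,\quad \sigma=\sin u,\quad m=\cos2u,\quad h=q\cos3u+\bar q\cos w .
\]
Using $s-7t=4u-w$ and $7s-t=4u+w$, we find
\begin{align}
K:=\alpha(s)\cdot\beta(t)&=\bar q^2\cos u+q^2\cos7u-2q\bar q\cos3u+2q\bar q(1+\cos4u)\cos w\nonumber\\
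&=z-4qm(z-mh).\label{K}
\end{align}
For fixed $w$ this is a polynomial in $z$, and
\[
K_z=\kappa+qm\big[-12+32zh+12qm(2m+1)\big].
\]
Since $|z|,|m|,|h|,|K|\le1$, it follows that
\begin{equation}\label{bounds}
|K_z-\kappa|\le45q|m|,\qquad K_z>0.84,\qquad |K-z|\le8q|m|,\qquad |K^2-z^2|\le16q|m| .
\end{equation}
In particular $K$ increases strictly with $z$, and $K=\pm1/\sqrt2$ exactly when $z=\pm1/\sqrt2$, whatever the value of $w$.

\begin{lemma}\label{value}
$C(1/\sqrt2)=1/2$.
\end{lemma}
\begin{proof}
By the last remark, the circle of angular radius $\pi/4$ about $\alpha(s)$ meets $\beta$ only at $\beta(s\pm\pi/4)$. From (\ref{curves}),
\[
\beta(s+\pi/4)+\beta(s-\pi/4)=\sqrt2\,\alpha(s),
\]
so these two points are diametrically opposite on the circle. The circle reaches beyond latitude $38^\circ$ in both hemispheres. One of the two open semicircles therefore lies north of $\beta$ and the other south of it. Hence $g$ takes opposite values at every other pair of diametrically opposite points of the circle. By reflection in the equator, the same holds with $(\alpha,\beta,g)$ replaced by $(\beta,\alpha,f)$.

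Consider the regular octagon $x_j=R(e^{ij\pi/4},0)$, $j\in\mathbb Z_8$. Assign the curve $\alpha$ and the sign $\epsilon_j=f(x_j)$ to even $j$, and the curve $\beta$ and the sign $\epsilon_j=g(x_j)$ to odd $j$. Put
\[
S(R)=\sum_{j\in\mathbb Z_8}\epsilon_j\epsilon_{j+1}.
\]
The mean of $S$ is $8C(1/\sqrt2)$.

Let $Z$ be the set of rotations for which two consecutive vertices both lie on their curves. Such a pair is $(\alpha(s),\beta(s\pm\pi/4))$ or $(\beta(s),\alpha(s\pm\pi/4))$ for some $s$, and it determines $R$. Thus $Z$ is a finite union of smooth closed curves in the connected three-dimensional manifold $SO(3)$. It has measure zero and its complement is connected.

We claim that $S$ is constant near any $R\notin Z$. If $x_j$ is not on its curve, then $\epsilon_j$ is locally constant. If $x_j$ is on its curve, then $x_{j\pm1}$ are not on theirs, and they are diametrically opposite on the circle of radius $\pi/4$ about $x_j$. So $\epsilon_{j-1}$ and $\epsilon_{j+1}$ are locally constant and opposite. The two terms containing $\epsilon_j$ then sum to $\epsilon_j(\epsilon_{j-1}+\epsilon_{j+1})=0$ near $R$. This proves the claim, and so $S$ is constant off $Z$.

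To evaluate it, place the octagon on a great circle through the poles, with vertices at latitudes $\pm22.5^\circ$ and $\pm67.5^\circ$. There are two sign changes, so $S=4$.
\end{proof}

\begin{lemma}\label{slope}
$C$ is continuously differentiable on $(-1,1)$. It satisfies $C'\le\eta_*$ on $[0,1/\sqrt2]$ and $C'\ge\eta_*$ on $[1/\sqrt2,1)$.
\end{lemma}

Appendix A expresses $C'$ as an integral over the two curves, and Appendix B deduces Lemma \ref{slope}.

\begin{proof}[Proof of Proposition \ref{key}]
The function $C(c)-\eta_*c$ is odd. By Lemmas \ref{value} and \ref{slope}, it falls monotonically from $0$ at $c=0$ to $\tfrac12-\eta_*/\sqrt2=-(1-\eta_*)$ at $c=1/\sqrt2$. It then rises monotonically to $C(1)-\eta_*\le1-\eta_*$ at $c=1$.
\end{proof}

\section{Models for All Two-Qubit States}
\label{states}

Proposition \ref{key} and Lemma \ref{dom} prove Theorem \ref{main}(i) for maximally entangled states. Other states have biased outcomes. We first show that a bias can be introduced without changing $C$.

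Adjoin a sign $\epsilon=\pm1$ to $R$, and let $A_X=\epsilon f(RX)$ and $B_Y=\epsilon g(RY)$. For $0\le\delta\le1$, give $(R,\epsilon)$ the density $1+\delta\epsilon\,(e_3\cdot Re_3)$ relative to the uniform distribution. The product $A_XB_Y$ does not involve $\epsilon$, so its mean is still $C(X\cdot Y)$.

For a uniform rotation, the mean of $Re_3$ given $RX=x$ is $X_3x$, where $X_3=X\cdot e_3$. Hence the mean of $A_X$ is $\delta\mu X_3$, where by Stokes' theorem
\[
\mu=\frac1{4\pi}\int_{S^2}f(x)\,x_3\,dA=\frac1{4\pi}\oint_\alpha(x_1dx_2-x_2dx_1)=\frac{\bar q^2+7q^2}{2}>\frac{\eta_*}2 .
\]
The same $\mu$ applies to Bob, because $\alpha$ and $\beta$ have the same horizontal part. With $\xi=aX_3$ and $\zeta=bY_3$, this conventional model has
\[
4P_\delta=1+\delta\mu(\xi+\zeta)+ab\,C(X\cdot Y).
\]
We also use the product distributions $4P_\pm=(1\pm\xi)(1\pm\zeta)$. They have the conventional models $A_X=\operatorname{sign}(\pm X_3-r_A)$, $B_Y=\operatorname{sign}(\pm Y_3-r_B)$, with $r_A,r_B$ independent and uniform on $[-1,1]$. Splitting off a product part from a partially entangled state is familiar from work on local content \cite{Scarani}.

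\begin{proof}[Proof of Theorem \ref{main}(i) and (iii)]
Call $T$ a \emph{weight} for a state if $Q\le TP$ for some conventional model. By Lemma \ref{dom} and (\ref{Meta}), it suffices to find a weight $T<1/\eta_*$ for every state which is not maximally entangled. (The inequality $P\ge\eta Q$ is preserved when $\eta$ is decreased.)

Up to local unitaries, a pure state is $\cos\chi|00\rangle+\sin\chi|11\rangle$ with $0\le\chi\le\pi/4$. Put $v=\sin2\chi$ and $d=\cos2\chi$, and suppose $v<1$. After reversing the second coordinate of $Y$,
\[
4Q=v(1+ab\,X\cdot Y)+(1-v)(1+\xi\zeta)+d(\xi+\zeta).
\]
Proposition \ref{key} gives $1+ab\,X\cdot Y\le(1+ab\,C(X\cdot Y))/\eta_*$. Since $\mu>\eta_*/2$, we can choose $\delta\in[0,1]$ with $v\delta\mu/\eta_*=\min(d,v/2)$. With $k=\max(0,d-v/2)$ we obtain
\[
Q\le\frac v{\eta_*}P_\delta+\frac{1-v+k}2P_++\frac{1-v-k}2P_- .
\]
If the last coefficient is negative we discard that term. The right-hand side is then $T$ times a mixture of conventional models, where
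\[
T=\frac v{\eta_*}+\max\Big\{1-v,\ \frac{1-v+k}2\Big\}.
\]
If the maximum is $1-v$, then $T<1/\eta_*$ because $v<1$. Otherwise $k=d-v/2$. Since $d^2+v^2=1$, the Cauchy--Schwarz inequality gives
\[
T=\frac12+\frac d2+\Big(\frac1{\eta_*}-\frac34\Big)v\le\frac12+\sqrt{\frac14+0.389^2}<1.134<\frac1{\eta_*}.
\]

For a mixture of states, the corresponding average of weights is a weight. So every state has a weight at most $1/\eta_*$. The support of a mixed state has dimension at least two. It therefore contains a product vector, since the determinant of the $2\times2$ coefficient matrix is a complex quadratic form and has a nontrivial zero there. The state is a mixture in which this product state appears with positive probability. A product state has weight $1$, so the mixed state has a weight less than $1/\eta_*$.
\end{proof}

The optimal singlet model can be compared directly with \cite{Palmer} at the four CHSH pairs. By Lemma \ref{value} each of the sets $L_{jk}$ has measure $1/4$. They cover $\Lambda$, so they partition it up to null sets. Outside $L_{jk}$ we have $P=\eta_*Q=3/8$ for the pair $(X^j,Y^k)$, so Lemma \ref{dom} excludes almost no states there. Almost every hidden state is thus compatible with at least three of the four pairs. A fraction $1-4(1-\eta_*)=9-6\sqrt2\approx51\%$ is compatible with all four.

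\section{Finite Models}
\label{finite}

The theory of \cite{Palmer} is finite. Its squared amplitudes in the measurement basis are multiples of $1/N$ for a fixed integer $N$. Call $(X,Y)$ \emph{$N$-admissible} if all four probabilities $Q(a,b|X,Y)$ are multiples of $1/N$. The same optimal constant governs this setting.

\begin{theorem}\label{fin}
Fix a two-qubit state, an integer $N\ge1$ and a rational number $0<\eta<\eta_*$. There is an invariant-set model with finitely many equally weighted hidden states and ontic fraction $\eta$ which reproduces $Q$ exactly for all $N$-admissible pairs.

Conversely, if the state is maximally entangled and $N\ge6$ is even, then any invariant-set model for these pairs has $\eta\le3/(2+\sqrt2-8/N)$.
\end{theorem}

The proof is in Appendix C. A single finite set of hidden states serves all admissible pairs, even when there are infinitely many of them. Inadmissible pairs can be declared non-ontic for every hidden state.

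\section{Possible Objections}
\label{objections}

\subsection{Conspiracy?}

The sets $I_{XY}$ depend on both settings, so the models are measurement dependent in the usual sense. Theorem \ref{main} does not decide whether this dependence is physically acceptable; see \cite{Hance,Sen} for opposing views.

The two weakened conditions impose no restriction until $\eta$ is specified. Two independent fair coins give $P=1/4\ge Q/4$, so by Lemma \ref{dom} every table of binary-outcome probabilities, even a signalling one, has a model with $\eta=1/4$. The substance of an invariant-set model therefore lies in how little it excludes.

\subsection{Fine Tuning?}

The sets $I_{XY}$ are chosen to match the Born probabilities, and are not derived from a fractal geometry or a dynamical law. We do not claim to answer the fine-tuning argument of \cite{WS}.

Nor do we impose the conditions of \cite{Palmer} on the phases which relate different counterfactual bases. Our models realise the two weakened conditions and the rationality of probabilities, not the whole of invariant set theory. No irrationality argument is used. The upper bounds on $\eta$ hold whatever mechanism selects the ontic states.

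\section{Discussion}

Four settings already force a fraction $1-\eta_*\approx12.1\%$ of the hidden states of a singlet to be non-ontic. We have shown that no more need be excluded when all directions on the sphere are allowed, or when the singlet is replaced by any other two-qubit state. The same conclusion holds for Hall's measure, whose minimum for the singlet is exactly $2(\sqrt2-1)/3$.

The result can also be stated without reference to invariant sets. Sum the inequality $Q\le P/\eta_*$ against any table of non-negative payoffs. It follows that in every two-player nonlocal game, a strategy using two qubits and local projective measurements wins with probability at most $(2+\sqrt2)/3$ times the best classical winning probability. The CHSH game attains this ratio. This contrasts with resistance to white noise, for which Bell inequalities with many settings outperform CHSH on the singlet \cite{Vertesi}.

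Two questions remain. We have not determined the optimal ontic fraction of an individual partially entangled state. We also do not know whether $\eta_*$ suffices when non-projective measurements are allowed.

\section*{Appendix A}

Here we derive a formula for $C'$. For $-1<c<1$ define
\[
W(c)=\iint_{\alpha(s)\cdot\beta(t)>c}\alpha'(s)\cdot\beta'(t)\,ds\,dt,\qquad s,t\in[0,2\pi].
\]
The map $(s,t)\mapsto(u,w)$ is a surjective homomorphism of the torus, so it preserves the uniform measure. Since $K_z>0$, the level sets of $K$ are null and $W$ is continuous.

Let $\mathcal N_\alpha$ and $\mathcal N_\beta$ be the northern regions. Let $G$ be smooth, with $G(-1)=0$ and $G'$ compactly supported in $(-1,1)$. For fixed vectors $y$ and $\tau$ with $|y|=1$, Stokes' theorem gives
\[
\oint_\alpha G(x\cdot y)\,\tau\cdot dx=\int_{\mathcal N_\alpha}G'(x\cdot y)\,(x\times y)\cdot\tau\,dA(x).
\]
For fixed unit $x$, it also gives
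\[
\oint_\beta G'(x\cdot y)\,(x\times y)\cdot dy=\int_{\mathcal N_\beta}F(x\cdot y)\,dA(y),\qquad F(c)=-\big((1-c^2)G'(c)\big)' .
\]
Take $y=\beta(t)$ and $\tau=\beta'(t)$ in the first identity, integrate over $t$, and use the second. This yields
\[
\int_{-1}^1G'(c)W(c)\,dc=\iint G(\alpha\cdot\beta)\,\alpha'\cdot\beta'\,ds\,dt=\int_{\mathcal N_\alpha}\int_{\mathcal N_\beta}F(x\cdot y)\,dA(y)\,dA(x).
\]
For independent uniform points $x$ and $y$, the product $c=x\cdot y$ is uniform on $[-1,1]$. Given $c$, both points lie in their northern regions with probability $(1+C(c))/4$. The last integral is therefore $2\pi^2\int F(1+C)\,dc$. As $\int F\,dc=0$,
\[
\int_{-1}^1G'W\,dc=-2\pi^2\int_{-1}^1\big((1-c^2)G'\big)'\,C\,dc .
\]
The function $G'$ is an arbitrary test function, and $W$ and $C$ are continuous. Hence $C$ is continuously differentiable on $(-1,1)$, with $2\pi^2(1-c^2)C'=W$.

Now let $0\le c<1$, and regard $K$ as a function of $(u,w)\in[-\pi,\pi]^2$. For each $w$, the set where $K>c$ is an interval $|u|<U(w)$. Here $K(U,w)=c$, unless $K(0,w)<c$, in which case $U=0$. Also
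\[
\alpha'\cdot\beta'=\partial_s\partial_tK=-K_{uu}+9K_{ww},\qquad K_u=-\sigma K_z .
\]
Write $\langle\cdot\rangle$ for the average over $w\in[-\pi,\pi]$. Integrating over $u$ gives
\begin{equation}\label{H}
H(c):=\frac\pi2(1-c^2)\,C'(c)=\frac{W(c)}{4\pi}=\Big\langle(\sigma K_z)\big|_{u=U}+9\int_0^UK_{ww}\,du\Big\rangle .
\end{equation}

\section*{Appendix B}

Here we prove Lemma \ref{slope}. By (\ref{kappa}) and (\ref{H}), we must show that $H(c)-\sqrt2\kappa(1-c^2)$ is non-positive for $0\le c\le1/\sqrt2$ and non-negative for $1/\sqrt2\le c<1$. From (\ref{K}),
\[
K_w=-4q\bar q\,m^2\sin w,\qquad K_{ww}=-4q\bar q\,m^2\cos w .
\]

\medskip\noindent\emph{Case 1: $1-c^2\ge0.09$.}
By (\ref{bounds}), $K(\pi,w)<0\le c<1-8q\le K(0,w)$. So $U(w)$ lies in $(0,\pi)$ and is smooth and periodic, with $U'=K_w/(\sigma K_z)$. The derivative of $\int_0^UK_w\,du$ with respect to $w$ has average zero. Hence (\ref{H}) becomes
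\[
H(c)=\langle J\rangle,\qquad J=\sigma K_z-\frac{9K_w^2}{\sigma K_z}.
\]
All quantities in this case are evaluated at $u=U(w)$, where $K=c$. By (\ref{bounds}), $\sigma^2\ge0.09-16q>0.04$, so $\sigma>0.2$.

Using $1-c^2=\sigma^2+z^2-K^2$ and $m=1-2\sigma^2$, we have
\begin{equation}\label{J}
J-\sqrt2\kappa(1-c^2)=\sigma\Big[\frac{\kappa m}{1+\sqrt2\sigma}+E\Big],
\end{equation}
where
\[
E=K_z-\kappa-\frac{9K_w^2}{\sigma^2K_z}-\frac{\sqrt2\kappa(z^2-K^2)}{\sigma}.
\]
The bounds (\ref{bounds}), together with $9K_w^2\le144q^2|m|$ and $q<0.00301$, give
\[
|E|\le|m|\Big(45q+\frac{144q^2}{0.84\,\sigma^2}+\frac{16\sqrt2\,q}\sigma\Big)
\le|m|\Big(0.136+\frac{0.0016}{\sigma^2}+\frac{0.069}{\sigma}\Big).
\]
\begin{itemize}
\item For $0.2\le\sigma\le0.5$, the last bracket is at most $0.521$, while $\kappa/(1+\sqrt2\sigma)>0.57$.
\item For $0.5\le\sigma\le1$, the last bracket is below $0.29$, while $\kappa/(1+\sqrt2\sigma)>0.40$.
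\end{itemize}
So (\ref{J}) has the sign of $m$ for every $w$.

Since $K$ increases with $z$ and equals $z$ at $z=\pm1/\sqrt2$, and since $c\ge0$, the sign of $m=2z^2-1$ is that of $c-1/\sqrt2$. Averaging over $w$ proves the claim in this case.

\medskip\noindent\emph{Case 2: $0<1-c^2<0.09$.}
Now $c>1/\sqrt2$, so $0\le U<\pi/4$. For $0\le u\le\pi/4$ we have $0\le m\le z\le1$, and therefore $K_{ww}\ge-4q\cos u$. Equations (\ref{H}) and (\ref{bounds}) give
\begin{equation}\label{Hlow}
H(c)\ge(0.84-36q)\,\langle\sin U\rangle\ge0.73\,\langle\sin U\rangle .
\end{equation}

It remains to bound $\sin U$ from below. For $0\le u\le\pi/4$,
\begin{align*}
0\le z-m&=(1-z)(1+2z)\le3(1-z),\\
0\le1-h&=q(1-\cos3u)+\bar q(1-\cos w)\le9q(1-z)+w^2/2 .
\end{align*}
Writing $z-mh=(z-m)+m(1-h)$ in (\ref{K}), we obtain $K\le z$ and
\[
1-K\le(1+6q)^2(1-z)+2qw^2 .
\]
Multiplying by $1+K\le1+z\le2$ gives
\[
1-K^2\le(1+6q)^2\sigma^2+4qw^2 .
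\]
At $u=U(w)$ we have $0<K\le c$, including when $U=0$. Hence
\[
\sin U\ge\frac{\sqrt{\max(0,\,1-c^2-4qw^2)}}{1+6q}.
\]
The right-hand side is supported on $|w|\le\sqrt{1-c^2}/(2\sqrt q)<2.8<\pi$, and its graph there is half an ellipse. Averaging gives
\[
\langle\sin U\rangle\ge\frac{1-c^2}{8\sqrt q\,(1+6q)}\ge\frac{1-c^2}{0.45}.
\]
By (\ref{Hlow}), $H(c)\ge1.6\,(1-c^2)>\sqrt2\kappa(1-c^2)$. This completes the proof. \qed

\section*{Appendix C}

Here we prove Theorem \ref{fin}. Section \ref{states} gives a conventional model with $P\ge\eta_*Q$. It is a finite mixture of colouring models and product models. Put $\varepsilon=(\eta_*-\eta)/N$.

Fix a pair $(X,Y)$. The responses are constant on the balls of radius $\varrho$ about $X$ and $Y$, except for hidden states of two kinds. The first are those for which $RX$ or $RY$ is within $\varrho$ of its curve. The second are those for which $r_A$ or $r_B$ is within $\varrho$ of its threshold. (Directions are relabelled in each component as in Section \ref{states}.) The measure of this exceptional set tends to zero with $\varrho$.

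By compactness, finitely many such neighbourhoods cover $S^2\times S^2$, each having an exceptional set of measure less than $\varepsilon/4$. Consider these exceptional sets together with the four outcome events at the centre of each neighbourhood. By the law of large numbers, there is a finite list of hidden states in which each of these finitely many events has frequency within $\varepsilon/4$ of its probability.

Let $\widehat P$ denote outcome frequencies in this list. Moving from any pair to the centre of a neighbourhood containing it changes $P$ by at most $\varepsilon/4$ and $\widehat P$ by at most $\varepsilon/2$. So $|\widehat P-P|\le\varepsilon$ for all settings and outcomes. For an admissible pair, either $Q=0$ or $Q\ge1/N$. In the second case
\[
\widehat P\ge\eta_*Q-\varepsilon\ge\eta Q,
\]
and in the first case $\widehat P\ge\eta Q$ holds trivially.

Repeat the list until its length $n$ makes $\eta n/N$ an integer, and take its entries as the hidden states. For each admissible pair and each outcome $(a,b)$, select exactly $\eta nQ(a,b|X,Y)$ entries with that outcome. This number is an integer, and there are enough such entries. Let $I_{XY}$ consist of the selected entries. It has $\eta n$ elements, and its outcome frequencies are exactly $Q$.

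For the converse, let $c$ be the largest number not exceeding $1/\sqrt2$ for which $(1+c)/4$ is a multiple of $1/N$. Then $c>1/\sqrt2-4/N>0$. Since $N$ is even, $(1-c)/4$ is also a multiple of $1/N$. The four pairs used in (\ref{lower}) are therefore admissible. Applying (\ref{lower}) and (\ref{Meta}) to them gives
\[
\frac1\eta\ge\frac{2+2c}3>\frac{2+\sqrt2-8/N}3 ,
\]
as required. \qed

\begin{thebibliography}{99}
\bibitem{Bell} J.~S. Bell. On the Einstein Podolsky Rosen paradox. \emph{Physics} 1, 195 (1964).
\bibitem{CHSH} J.~F. Clauser, M.~A. Horne, A. Shimony and R.~A. Holt. Proposed experiment to test local hidden-variable theories. \emph{Phys. Rev. Lett.} 23, 880 (1969).
\bibitem{Palmer} T.~N. Palmer. Bell inequality violation with free choice and local causality on the invariant set. arXiv:1903.10537 (2019).
\bibitem{Hance} J.~R. Hance, S. Hossenfelder and T.~N. Palmer. Supermeasured: violating Bell-statistical independence without violating physical statistical independence. arXiv:2108.07292.
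\bibitem{Palmer26} T.~N. Palmer. Impossible counterfactuals, discrete Hilbert space and Bell's theorem. arXiv:2601.14941 (2026).
\bibitem{Hall10} M.~J.~W. Hall. Local deterministic model of singlet state correlations based on relaxing measurement independence. \emph{Phys. Rev. Lett.} 105, 250404 (2010).
\bibitem{Hall11} M.~J.~W. Hall. Relaxed Bell inequalities and Kochen--Specker theorems. \emph{Phys. Rev. A} 84, 022102 (2011).
\bibitem{Erratum} M.~J.~W. Hall. Erratum to \cite{Hall10}. \emph{Phys. Rev. Lett.} 116, 219902 (2016).
\bibitem{Arroyo24} E.~A. Arroyo. A family of local deterministic models for singlet quantum state correlations. arXiv:2408.09579 (2024).
\bibitem{Arroyo26} E.~A. Arroyo. A geometric family of correlations containing the quantum singlet. arXiv:2606.12045 (2026).
\bibitem{AZ} A. Avidor and U. Zwick. Rounding two and three dimensional solutions of the SDP relaxation of MAX CUT. \emph{APPROX-RANDOM 2005}, LNCS 3624, 14--25.
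\bibitem{KP} A. Kent and D. Pital\'ua-Garc\'ia. Bloch sphere colourings and Bell inequalities. arXiv:1307.6839.
\bibitem{Globe} D. Chistikov, O. Goulko, A. Kent and M. Paterson. Globe-hopping. arXiv:2001.06442 (2020).
\bibitem{Llamas} D. Llamas, D. Chistikov, A. Kent, M. Paterson and O. Goulko. The grasshopper problem on the sphere. arXiv:2603.08579 (2026).
\bibitem{BV} E. Bene and T. V\'ertesi. Heuristic lower bounds on real Grothendieck constants of finite and infinite order. arXiv:2609.35399 (2026).
\bibitem{LG} J.-\AA. Larsson and R.~D. Gill. Bell's inequality and the coincidence-time loophole. \emph{Europhys. Lett.} 67, 707 (2004).
\bibitem{LLR} S. Laplante, V. Lerays and J. Roland. Classical and quantum partition bound and detector inefficiency. \emph{ICALP} (2012).
\bibitem{Baek} K. Baek, J. Ryu and J. Lee. Robustness measures for quantifying nonlocality. arXiv:2311.07077.
\bibitem{GW} M.~X. Goemans and D.~P. Williamson. Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming. \emph{J. ACM} 42, 1115 (1995).
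\bibitem{Scarani} V. Scarani. Local and nonlocal content of bipartite qubit and qutrit correlations. \emph{Phys. Rev. A} 77, 042112 (2008).
\bibitem{Sen} I. Sen. Analysis of the superdeterministic Invariant-set theory in a hidden-variable setting. arXiv:2107.04761.
\bibitem{WS} C.~J. Wood and R.~W. Spekkens. The lesson of causal discovery algorithms for quantum correlations. \emph{New J. Phys.} 17, 033002 (2015).
\bibitem{Vertesi} T. V\'ertesi. More efficient Bell inequalities for Werner states. \emph{Phys. Rev. A} 78, 032112 (2008).
\end{thebibliography}
\end{document}
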